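\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Rational torsion on the generalized Jacobian of $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

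\begin{abstract}
We determine, for every level $N$, the group of rational torsion points of the generalized Jacobian of $X_0(N)$ with respect to the cusps. We give generators and relations for this group, a formula for its order, and a decomposition of its odd part into cyclic factors. For the curve $X_1(p)$, we express the analogous group in terms of the units of $\Q(\zeta_p)^+$ modulo cyclotomic units.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\subsection*{Overview and motivations}
Let $N=\prod_p p^{n_p}>1$ be an integer. For a positive divisor $d$ of $N$, put $z_d=\gcd(d,N/d)$. The cusps of $X_0(N)$ with denominator $d$ form a closed point $P_d$ with residue field $K_d=\Q(\mu_{z_d})$, which we embed in $\C$ by means of the cusp $1/d$. The point $P_N$ is the rational cusp $\infty$. Let $J_0(N)^{\#}$ be the generalized Jacobian of $X_0(N)$ with modulus $\sum_d P_d$. It is an extension of $J_0(N)$ by a torus whose group of rational points is $\prod_{d\neq N}K_d^{\times}$.

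We write $\cT(N)$ for the torsion subgroup of $J_0(N)^{\#}(\Q)$ and $\cA(N)$ for its image in $J_0(N)(\Q)$. If $\mu(K)$ denotes the group of roots of unity of a field $K$, we have an exact sequence of finite groups
\begin{equation}\label{eq_basic}
0\rightarrow \prod_{d\neq N}\mu(K_d)\rightarrow \cT(N)\rightarrow \cA(N)\rightarrow 0 .
\end{equation}

The problem of determining $\cT(N)$ is the analogue, for generalized Jacobians, of the problem that Barry Mazur solved for $J_0(N)$ in prime level \cite{Mazur}. It was taken up by Takao Yamazaki and Yifan Yang \cite{YY}. They proved that $\cA(p)=0$ for a prime $p$. Assuming the generalized Ogg conjecture, they also proved that $\cA(p^n)=0$ for $p\geq5$. On the other hand, they found a subgroup of order $(p-1)(q-1)/24$ in $\cA(pq)$ for distinct primes $p\equiv q\equiv1 \pmod{12}$, and asked for a conceptual reason for this contrast. Fu-Tsun Wei and Yamazaki \cite{WY} then computed $\cT(N)$ away from $2$ and $3$ for squarefree $N$. For odd $N$, Mar Curc\'o-Iranzo \cite{CI} treated the $\ell$-primary part for the odd primes $\ell$ with $\ell^2\nmid 3N$.

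The generalized Ogg conjecture has now been proved by Filip Najman, Ping Nie, Jingjing Wei, Wenqi Zhu and Kai Zou. We use their result in the following form. Throughout, $X_1(N)$ is the model whose functions over $\Q$ are those with rational Fourier expansion at $\infty$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{NNWZZ}}]\label{thm_Ogg}
Let $X$ be $X_0(N)$ or $X_1(N)$. Every rational torsion point of the Jacobian of $X$ is the class of a divisor of degree zero which is defined over $\Q$ and supported on the cusps.
\end{thm}

Two questions remain: which cuspidal classes belong to $\cA(N)$, and what is the extension (\ref{eq_basic})? We answer both, with no restriction on the level or on the primes. To do so, we keep track of the whole leading term of a modular unit at each cusp. The absolute values of the leading coefficients cut out $\cA(N)$, and their arguments give the extension. Theorem \ref{thm_Ogg} enters only through Lemma \ref{lem_reduction}. Without it, our statements describe the torsion points lying over rational cuspidal divisor classes.

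\subsection{Generators and relations}\label{intro_presentation}
Let $V=V(N)$ be the $\Q$-vector space with basis the symbols $[\delta]$ for $\delta\mid N$, and let $\cE=\cE(N)$ be the lattice that they span. We regard $r=\sum r_\delta[\delta]$ as the exponent of the eta quotient $\eta^r=\prod_\delta\eta(\delta\tau)^{r_\delta}$. Put
$$\wt(r)=\sum_\delta r_\delta,\qquad a_d(r)=\frac{N}{24\,d z_d}\sum_{\delta}\frac{\gcd(d,\delta)^2}{\delta}\,r_\delta .$$
A superscript $0$ denotes the kernel of $\wt$.

For $p\mid N$, put $V_p=V(p^{n_p})$ and $\cE_p=\cE(p^{n_p})$. The \emph{marginal} of $r$ at $p$ is the vector
$$r^{(p)}=\sum_\delta r_\delta\,[p^{v_p(\delta)}]\in V_p .$$
Let $M_p$ be the group of $\sum_j x_j[p^j]\in\cE_p^0$ such that $\sum_j jx_j$ is even. When $p=2$ we also require $x_0$ and $x_{n_2}$ to be even. We define
$$R=\{r\in V : a_d(r)\in\Z \text{ for all } d\mid N,\ \ r^{(p)}\in M_p\text{ for all }p\mid N\},\qquad U=R\cap\cE .$$

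The relations involve the Dedekind sum $s(h,k)$, extended to pairs that are not coprime by $s(gh,gk)=s(h,k)$. Let $\delta_d$ be the product of the $p^{n_p}$ for which $2v_p(d)<n_p$. Put
\begin{gather*}
\varphi_d(\delta)=\frac{\delta}{24d}-\frac{s(\delta,d)}{2},\qquad
\Phi_d(r)=\sum_\delta r_\delta\,\varphi_d(\delta)-24\,a_d(r)\,\varphi_d(\delta_d),\\
\varepsilon_{p,d}(r)=\sum_\delta r_\delta\max(v_p(\delta/d),0).
\end{gather*}
Let $\vartheta_{p,d}$ be $\frac18$ if $p=2$ and $4\mid z_d$, be $\frac14$ if $p\equiv3\pmod 4$ and $p\mid z_d$, and be $0$ otherwise. With $\ee(x)=e^{2i\pi x}$, we set
$$\xi_d(r)=\ee\Big(\Phi_d(r)-\sum_{p\mid N}\vartheta_{p,d}\,\varepsilon_{p,d}(r)\Big).$$

\begin{thm}\label{thm_presentation}
Let $N>1$. For $r\in U$ we have $\xi_d(r)\in\mu(K_d)$. There are isomorphisms
$$\cA(N)\simeq R/U,\qquad \cT(N)\simeq\Big(R\times\prod_{d\neq N}\mu(K_d)\Big)\Big/\big\{(r,(\xi_d(r))_{d\neq N}) : r\in U\big\},$$
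compatible with (\ref{eq_basic}), under which $r\in R$ corresponds to the class of $\sum_d a_d(r)P_d$.
\end{thm}

This explains the contrast observed by Yamazaki and Yang. Up to parity conditions, a cuspidal divisor is principal when its exponent vector is integral, and its class lifts to a torsion point when the \emph{marginals} of this vector are integral. In prime power level a vector is its own marginal. Hence $\cA(p^n)=0$ for all $p$ and $n$, including $p=2$ and $p=3$.

\subsection{The order}\label{intro_order}
For $p\mid N$ and $0\leq j\leq n=n_p$, define
$$m_p(0)=p^{n-1}(p+1),\quad m_p(1)=p-1,\quad m_p(2)=p^2-1,\quad m_p(j)=(p^2-1)\,p^{\max(j-1,\,n-j+1)}\ \ (j\geq3).$$
For $c\mid N$ let $m(c)=\prod_{p\mid N}m_p(v_p(c))$. Let $\Sigma(N)$ be the set of divisors of $N$ with at least two distinct prime factors, and let $\psi(N)=N\prod_{p\mid N}(1+1/p)$. Finally, let $H(N)$ be the subgroup of $(\Z/24\Z)^2$ formed by the pairs $(\sum_\delta\delta r_\delta,\ \sum_\delta (N/\delta) r_\delta)$, where $r$ runs over the elements of $\cE$ with $r^{(p)}\in M_p$ for all $p\mid N$.

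\begin{thm}\label{thm_order}
For every $N>1$ we have $|\cT(N)|=|\cA(N)|\cdot\prod_{d\neq N}\operatorname{lcm}(2,z_d)$ and
$$|\cA(N)|=\frac{|H(N)|}{\prod_{p\mid N}\big|\psi(N/p^{n_p})\cdot H(p^{n_p})\big|}\cdot\prod_{c\in\Sigma(N)}\frac{m(c)}{24}.$$
\end{thm}

\subsection{The group structure}\label{intro_structure}
Write $\num$ for the numerator of a fraction in lowest terms, and put
$$\cG(N)=\bigoplus_{d\mid N}\Z/z_d\Z\ \oplus\bigoplus_{c\in\Sigma(N)}\Z/\num\big(\tfrac{m(c)}{24}\big)\Z .$$
The \emph{exponents} of a group $\bigoplus_i\Z/\ell^{k_i}\Z$ are the integers $k_i$. They are counted with multiplicity, and zeros are disregarded.

\begin{thm}\label{thm_structure}
Let $N>1$ and let $\ell$ be an odd prime.
\begin{enumerate}
\item\label{structure_A} The $\ell$-primary parts of $\cA(N)$ and of $\bigoplus_{c\in\Sigma(N)}\Z/\num(m(c)/24)\Z$ are isomorphic.
\item\label{structure_split} The $\ell$-primary parts of $\cT(N)$ and of $\cG(N)$ are isomorphic, except when $\ell=3$, $27\mid N$ and $N$ has a prime factor congruent to $2$ modulo $3$.
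\item\label{structure_nonsplit} In the exceptional case, let $n=n_3$, $h=\lfloor n/2\rfloor$ and $h'=n-1-h$. The exponents of $\cT(N)[3^\infty]$ are obtained from those of $\cG(N)[3^\infty]$ as follows.
\begin{itemize}
\item If $N$ has exactly one prime factor congruent to $2$ modulo $3$, replace $(h,h-1,h',h')$ by $(n-1,n-2)$.
\item If $N$ has at least two such prime factors, replace $(h,h,h',h')$ by $(n-1,n-1)$.
\end{itemize}
In particular, (\ref{eq_basic}) does not split at $3$ in this case.
\end{enumerate}
\end{thm}

For example, $\cT(54)[3^\infty]\simeq\Z/9\Z\times(\Z/3\Z)^3$.

For the $2$-primary part we obtain the presentation and the order, but not a closed list of cyclic factors. Such a list would have to involve quadratic residue symbols, as the next result shows.

\begin{prop}\label{prop_pq}
Let $p\equiv q\equiv1\pmod{24}$ be distinct primes and let $k=(p-1)(q-1)/24$. Then
$$\cT(pq)\simeq\begin{cases}\Z/k\Z\times(\Z/2\Z)^3&\text{if }\big(\frac qp\big)=1,\\[2pt] \Z/2k\Z\times(\Z/2\Z)^2&\text{if }\big(\frac qp\big)=-1.\end{cases}$$
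\end{prop}

\subsection{Additional results for the curve $X_1(p)$}\label{intro_X1}
The vanishing of $\cA(p)$ does not carry over to $X_1(p)$. Let $p\geq5$ be prime, let $\zeta=\ee(1/p)$ and let $K^+=\Q(\zeta)^+$. Denote by $\mathcal{U}$ the unit group of $K^+$ and by $\mathcal{C}$ the subgroup of cyclotomic units. The order of $\mathcal{U}/\mathcal{C}$ is the class number $h_p^+$ of $K^+$ \cite[Theorem 8.2]{Washington}. Let $\sigma_a\in G=\Gal(K^+/\Q)$ be induced by $\zeta\mapsto\zeta^a$, and put
$$\theta=\sum_{a=1}^{(p-1)/2}\frac{a(p-a)}{2}\,\sigma_a^{-1}\in\Z[G].$$
Let $J_1(p)^{\#}$ be the generalized Jacobian of $X_1(p)$ with respect to the reduced cuspidal divisor.

\begin{thm}\label{thm_X1}
\begin{enumerate}
\item\label{X1_sequence} There is an exact sequence
$$0\rightarrow(\Z/2\Z)^{(p-1)/2}\rightarrow J_1(p)^{\#}(\Q)_{\tors}\rightarrow\mathcal{U}/\mathcal{C},$$
whose first term is the rational torsion of the toric part. The image of the last map consists of the classes of the units $\epsilon$ such that $\epsilon^\theta\in\mathcal{C}^p$. Its order divides $h_p^+$, and away from $p$ it is the kernel of $\theta$.
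\item\label{X1_three} If $p\equiv1\pmod4$ and $3$ divides the class number of $\Q(\sqrt p)$, as happens for $p=229$, then $J_1(p)^{\#}(\Q)$ has a point of order $3$.
\end{enumerate}
\end{thm}

\section{Leading terms at the cusps}\label{sec_leading}
The notation of \S\ref{sec_intro} remains in force.

\subsection{Reduction to modular units}
Let $X$ be $X_0(N)$ or $X_1(p)$, let $Y\subset X$ be the complement of the cusps, and let $J^{\#}$ be the generalized Jacobian. For a closed cusp $P$, let $L_P$ be the multiplicative group of the completion of $\Q(X)$ at $P$, modulo principal units. The image of a function in $L_P$ is its \emph{leading term} at $P$. A uniformizer $t$ at $P$ gives a decomposition $L_P=\Q(P)^\times\times t^{\Z}$. Put $L=\prod_PL_P$.

\begin{lem}\label{lem_reduction}
The group $J^{\#}(\Q)_{\tors}$ is the torsion subgroup of $L/\mathcal{O}(Y)^\times$.
\end{lem}
\begin{proof}
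By \cite[\S2.2]{YY}, it is the torsion subgroup of $(\Div(Y)\oplus L)/\Q(X)^\times$, and the map to the Picard group of $X$ replaces leading terms by their orders. By Theorem \ref{thm_Ogg}, every torsion class has a representative in $L$. A function has trivial component in $\Div(Y)$ exactly when it lies in $\mathcal{O}(Y)^\times$.
\end{proof}

\subsection{Eta quotients}
Until the end of \S\ref{sec_structure} we take $X=X_0(N)$. We recall Ligozat's criterion \cite[Propositions 3.2.1 and 3.2.8]{Ligozat}, which is restated in \cite[\S3.2]{YY}. For $r\in\cE$, the product $\eta^r$ belongs to $\Q(X)$ if and only if
\begin{equation}\label{eq_Ligozat}
\wt(r)=0,\qquad\prod_\delta\delta^{r_\delta}\in(\Q^{\times})^2,\qquad\sum_\delta\delta r_\delta\equiv\sum_\delta\frac N\delta r_\delta\equiv0\pmod{24}.
\end{equation}
Its divisor is then $\sum_da_d(r)P_d$. The linear map $a=(a_d)_d$ is injective on $V$; this classical fact also follows from the proof of Lemma \ref{lem_away}.

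\begin{lem}\label{lem_units}
The group $U$ consists of the $r\in\cE$ satisfying (\ref{eq_Ligozat}), and $\mathcal{O}(Y)^\times=\Q^\times\times\{\eta^r:r\in U\}$.
\end{lem}
\begin{proof}
The two congruences in (\ref{eq_Ligozat}) say that $a_N(r)$ and $a_1(r)$ are integers. So the elements of $U$ satisfy (\ref{eq_Ligozat}). Conversely, if $r\in\cE$ satisfies (\ref{eq_Ligozat}), then all the $a_d(r)$ are integers and the marginals lie in the groups $M_p$. For $p=2$, the two extra parity conditions are the two congruences read modulo $2$.

A dimension count shows that $a(V^0)$ contains every cuspidal divisor of degree zero defined over $\Q$. Thus a modular unit with leading Fourier coefficient $1$ has the form $\eta^r$ with $r\in V^0$. Its Fourier expansion has bounded denominators, and a power of it has integral coefficients. By Gauss's lemma the expansion itself has integral coefficients. The exponents $\sum_{\delta\mid k}r_\delta$ of the factors $1-\ee(k\tau)$ in its product expansion are therefore integers. Hence $r\in\cE$.
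\end{proof}

We lift cuspidal divisors to $L$ with the functions
$$t_d=j(\delta_d\tau)^{-1}\in\Q(X).$$
In prime level this is the lift used by Emmanuel Lecouturier \cite[\S3.2]{Lecouturier}. In prime power level, leading coefficients of eta quotients are computed in \cite[\S5]{YY}.

Let $\gamma_d=\left(\begin{smallmatrix}1&0\\d&1\end{smallmatrix}\right)$. For $r\in V$, define the positive real number
$$\rho_d(r)=\prod_\delta\Big(\frac{\gcd(d,\delta)}{\delta}\Big)^{r_\delta/2}=\prod_{p\mid N}p^{-\varepsilon_{p,d}(r)/2}.$$

\begin{lem}\label{lem_leading}
\begin{enumerate}
\item\label{leading_j} Let $d$ and $\delta$ divide $N$. Put $g=\gcd(d,\delta)$, $d'=d/g$ and $\delta'=\delta/g$, and let $\overline{d'}$ be an inverse of $d'$ modulo $\delta'$. As $\tau\rightarrow i\infty$,
$$j(\delta\gamma_d\tau)^{-1}\sim\ee(\overline{d'}/\delta')\,\ee(g^2\tau/\delta).$$
In particular, $t_d$ is a uniformizer at $P_d$.
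\item\label{leading_eta} For $r\in U$, the leading term of $\eta^r$ at $P_d$ is $\ee(\Phi_d(r))\,\rho_d(r)\,t_d^{a_d(r)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose integers $x,y$ with $\delta'y-xd'=1$. Then
$$\delta\gamma_d\tau=\begin{pmatrix}\delta'&x\\d'&y\end{pmatrix}\sigma,\qquad\sigma=\frac{g\tau-x}{\delta'},\qquad d'\sigma+y=\frac{d\tau+1}{\delta'}.$$
So $j(\delta\gamma_d\tau)^{-1}\sim\ee(\sigma)$, which is the formula in (\ref{leading_j}). For $\delta=\delta_d$, the number $\delta/g^2$ equals the width $N/(dz_d)$ of the cusp $1/d$. Hence $t_d$ is a uniformizer.

Dedekind's transformation formula \cite[Theorem 3.4]{Apostol} reads
$$\eta(\delta\gamma_d\tau)=\ee\Big(\frac{\delta'+y}{24d'}-\frac{s(y,d')}{2}\Big)\sqrt{-i(d'\sigma+y)}\;\eta(\sigma).$$
We have $s(y,d')=s(\delta',d')$ and $y/d'-x/\delta'=g^2/(d\delta)$. With $\tau'=\tau+1/d$, we obtain
\begin{equation}\label{eq_eta}
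\eta(\delta\gamma_d\tau)\sim\sqrt{-i(d\tau+1)}\;(g/\delta)^{1/2}\;\ee(\varphi_d(\delta))\;\ee\Big(\frac{g^2\tau'}{24\delta}\Big).
\end{equation}
Since $\eta^{24}$ is modular of level one, the $24$th power of (\ref{eq_eta}) gives $\ee(\sigma)=\ee(24\varphi_d(\delta))\,\ee(g^2\tau'/\delta)$. In particular,
$$t_d(\gamma_d\tau)\sim\ee(24\varphi_d(\delta_d))\,\ee(dz_d\tau'/N).$$
Now multiply the estimates (\ref{eq_eta}) with exponents $r_\delta$ and divide by $t_d^{a_d(r)}$. The square roots cancel because $\wt(r)=0$, and we get (\ref{leading_eta}).
\end{proof}

\subsection{The presentation}

\begin{proof}[Proof of Theorem \ref{thm_presentation}]
An element of $L/\Q^\times$ has a unique representative $(\kappa_dt_d^{k_d})_d$ with $\kappa_d\in K_d^\times$ and $\kappa_N=1$. The leading terms of the units $\eta^r$ are already normalized in this way. Let $\widetilde R$ be the group of elements of $L/\Q^\times$ of which some positive power is the leading term of a unit $\eta^r$. By Lemmas \ref{lem_reduction} and \ref{lem_units}, $\cT(N)$ is the quotient of $\widetilde R$ by the image of $U$.

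Every element of $V^0$ has a positive multiple in $U$. Lemma \ref{lem_leading} (\ref{leading_eta}) therefore shows that $\widetilde R$ consists of the families $(\kappa_dt_d^{a_d(r)})_d$ with
\begin{equation}\label{eq_saturation}
r\in V^0,\qquad a_d(r)\in\Z,\qquad\kappa_d\in K_d^\times\cap\mu(\C)\rho_d(r),\qquad\kappa_N=1.
\end{equation}
We have to decide when such coefficients $\kappa_d$ exist.

\begin{lem}\label{lem_radical}
Let $K\subset\C$ be a cyclotomic field, and let $\rho$ be a positive real number with a positive power in $\Q$. Then $K^\times$ meets $\mu(\C)\rho$ if and only if $\rho^2\in\Q$ and $v_p(\rho^2)$ is even for every prime $p$ unramified in $K$.
\end{lem}
\begin{proof}
Let $\kappa\in K^\times\cap\mu(\C)\rho$. Then $\rho^2=\kappa\overline\kappa$ is totally positive. Its conjugates have a common power, so they are equal, and $\rho^2\in\Q$. The ideal generated by $\rho^2$ is $(\kappa)^2$, which gives the parity condition. For the converse, note that $K$ contains $\sqrt{(-1)^{(p-1)/2}p}$ for each odd ramified prime $p$, and contains $1+i$ if $2$ is ramified.
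\end{proof}

Fix $p\mid N$, put $n=n_p$ and write $r^{(p)}=\sum_jx_j[p^j]$. If $i=v_p(d)$, then $\varepsilon_{p,d}(r)$ equals
$$\varepsilon_i=\sum_{j>i}(j-i)x_j .$$
Since $\sum_jx_j=0$, the $\varepsilon_i$ are all integers if and only if the $x_j$ are all integers. The prime $p$ is unramified in $K_d$ exactly when $i\in\{0,n\}$, or when $p=2$ and $i\in\{1,n-1\}$. Moreover
$$\varepsilon_0=\sum_jjx_j,\qquad\varepsilon_1=\varepsilon_0+x_0,\qquad\varepsilon_{n-1}=x_n,\qquad\varepsilon_n=0 .$$
By Lemma \ref{lem_radical}, the vectors $r$ that occur in (\ref{eq_saturation}) are thus exactly the elements of $R$.

For $r\in R$, the square roots exhibited in the proof of Lemma \ref{lem_radical} show that
$$\varpi_d(r)=\rho_d(r)\,\ee\Big(\sum_p\vartheta_{p,d}\,\varepsilon_{p,d}(r)\Big)$$
lies in $K_d^\times$. Each $\varpi_d$ is a homomorphism, and $\varpi_N=1$. So the map
$$(\kappa_dt_d^{a_d(r)})_d\mapsto\big(r,(\kappa_d/\varpi_d(r))_{d\neq N}\big)$$
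is an isomorphism from $\widetilde R$ onto $R\times\prod_{d\neq N}\mu(K_d)$. By Lemma \ref{lem_leading} (\ref{leading_eta}), it sends the leading term of $\eta^r$ to $(r,(\xi_d(r))_{d\neq N})$. Theorem \ref{thm_presentation} follows.
\end{proof}

\subsection{Level $pq$}

\begin{proof}[Proof of Proposition \ref{prop_pq}]
The vectors $2([p]-[1])$ and $2([q]-[1])$ lie in $U$, and their marginals form a basis of $M_p\oplus M_q$. The vectors with zero marginals are the multiples of $f=[1]-[p]-[q]+[pq]$. We have $a_1(f)=a_{pq}(f)=k$ and $a_p(f)=a_q(f)=-k$. By Theorem \ref{thm_presentation}, $\cT(pq)$ is the quotient of $\Z\cdot\frac fk\times\{\pm1\}^3$ by the single element $(f,\xi_1(f),\xi_p(f),\xi_q(f))$.

We have $\Phi_1(f)=k-kpq$, so $\xi_1(f)=1$. Next,
$$\Phi_p(f)=\frac{k(1+q)}{p}-12k\,s(q,p)+\frac{s(q,p)-s(1,p)}{2}.$$
For $b$ prime to $p$, the number $6p\,s(b,p)$ is an integer, and
$$12p\,s(b,p)\equiv p+1-2\Big(\frac bp\Big)\pmod 8$$
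by \cite[Chapter 3]{RG}. Hence $3p\,\Phi_p(f)\equiv\frac14\big(1-\big(\frac qp\big)\big)$ modulo $\Z$. As $\xi_p(f)=\pm1$ and $3p$ is odd, we get $\xi_p(f)=\big(\frac qp\big)$. Likewise $\xi_q(f)=\big(\frac pq\big)=\big(\frac qp\big)$. The two cases of the proposition follow.
\end{proof}

\section{The order and the group structure}\label{sec_structure}

We identify $V$ with $\bigotimes_pV_p$. Then $24a$ is the tensor product of the corresponding maps of levels $p^{n_p}$. Let $\cD=\cD(N)$ be the lattice of $u\in V$ such that $24a(u)$ is integral, and put $\cD_p=\cD(p^{n_p})$. We have
$$\cE=\bigotimes_p\cE_p\subset\cD=\bigotimes_p\cD_p .$$
We identify $\cD$ with $\bigoplus_d\Z P_d$ by means of $24a$.

This tensor decomposition is the basis of Hwajong Yoo's computation of the rational cuspidal divisor class group \cite{Yoo}. The powers of $p$ in the numbers $m_p(j)$ appear there and in the work of San Ling \cite{Ling}. We need a refinement which retains the roots of unity in the leading terms.

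\subsection{A model for the leading terms in prime power level}\label{sec_local}
Fix $p$, put $n=n_p$ and write $e_j=[p^j]$. For $0\leq i\leq n$, let $T_i$ be the abelian group with generators $x_i$ and $y_i$ and the single relation $p^ix_i=p^{n-i}y_i$. We call this common element $\beta_i$. Define
$$\ord:T_i\rightarrow\Z,\qquad x_i\mapsto p^{\max(n-2i,0)},\qquad y_i\mapsto p^{\max(2i-n,0)}.$$
One of $x_i$ and $y_i$ is sent to $1$, and $\beta_i$ is $p^{\max(i,n-i)}$ times that generator. The kernel of $\ord$ is cyclic of order $p^{\min(i,n-i)}$.

Put $T=\bigoplus_iT_i$ and define
$$\lambda:\cE_p\rightarrow T,\qquad\lambda(e_j)=\sum_{i\geq j}p^jx_i+\sum_{i<j}p^{n-j}y_i .$$
Then $\ord\circ\lambda$ is the map $24a$ of level $p^n$. So $T/T_{\tors}=\cD_p$, and $\lambda$ lifts the inclusion $\cE_p\subset\cD_p$. We denote by $\overline b$ the image in $\cD_p$ of $b\in T$.

\begin{lem}\label{lem_away}
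\begin{enumerate}
\item\label{away_i} The vectors $e_0$ and $(e_j-pe_{j-1})/(p^2-1)$, for $1\leq j\leq n$, form a basis of $\cD_p\otimes\Z[1/p]$.
\item\label{away_ii} Let $\ell\neq p$ be an odd prime. Then $\cE_p\otimes\Z_\ell$ has a basis $w_0,\dots,w_n$ such that $\wt(w_0)=1$, $\wt(w_j)=0$ for $j\geq1$, and the $w_j/m_p(j)$ form a basis of $\cD_p\otimes\Z_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The $\beta_i$ form a basis of $T\otimes\Z[1/p]$, and $\lambda(e_j)=\sum_ip^{-|i-j|}\beta_i$. Hence
$$\lambda(e_j-pe_{j-1})=(1-p^2)\sum_{i<j}p^{i-j}\beta_i .$$
The $n$ sums on the right, followed by $\lambda(e_0)$, form a triangular system with invertible diagonal. This proves (\ref{away_i}).

For (\ref{away_ii}), take
$$w_0=\frac{e_0+e_1}{2},\qquad w_1=e_1-e_0,\qquad w_j=(e_j-pe_{j-1})-(e_1-pe_0)\quad(j\geq2).$$
We have
$$\frac{e_1-pe_0}{p^2-1}=-\frac{w_0}{p+1}+\frac{w_1}{2(p-1)} .$$
So the span of the $w_j/m_p(j)$ contains $\cD_p\otimes\Z_\ell$. The two lattices contain $\cE_p\otimes\Z_\ell$ with the same index, namely the $\ell$-part of $(p^2-1)^n$. They are therefore equal.
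\end{proof}

For $0<j<n$ put $b_j=p^je_0+p^{n-j}e_n-e_j$. The vectors $e_0$, $e_n$ and $b_j$ form a basis of $\cE_p$, and $\wt(b_j)$ is prime to $p$.

\begin{lem}\label{lem_at}
The formulas
$$\alpha(x_j)=\sum_{i\leq j}x_i+\sum_{i>j}p^{2(i-j)}x_i,\qquad\alpha(y_j)=\sum_{i\geq j}y_i+\sum_{i<j}p^{2(j-i)}y_i$$
define an automorphism $\alpha$ of $T\otimes\Z_p$. It satisfies
$$\lambda(e_0)=\alpha(x_n),\qquad\lambda(e_n)=\alpha(y_0),\qquad\lambda(b_j)=\alpha(\beta_j)\quad(0<j<n).$$
In particular, $e_0$, $e_n$ and the $b_j/p^{\max(j,n-j)}$ form a basis of $\cD_p\otimes\Z_p$.
\end{lem}
\begin{proof}
Both $p^j\alpha(x_j)$ and $p^{n-j}\alpha(y_j)$ equal $\sum_ip^{|i-j|}\beta_i$, so $\alpha$ is well defined. The two formulas are unitriangular modulo $p$. Thus $\alpha$ is surjective, and hence bijective. We have $\lambda(e_0)=\sum_ix_i$ and $\lambda(e_n)=\sum_iy_i$. It follows that
$$\lambda(b_j)=\sum_{i<j}p^jx_i+\sum_{i\geq j}p^{n-j}y_i=\sum_ip^{|i-j|}\beta_i .$$
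The last assertion holds because $T_0=\Z y_0$, $T_n=\Z x_n$ and $\ord(\beta_j)=p^{\max(j,n-j)}$.
\end{proof}

Lemma \ref{lem_away} (\ref{away_i}) and Lemma \ref{lem_at} give $[\cD_p:\cE_p]=\prod_{j=0}^nm_p(j)$. They also give the first equality below, and the second one then follows:
\begin{equation}\label{eq_local_index}
\wt(\cD_p)=m_p(0)^{-1}\Z,\qquad[\cD_p^0:\cE_p^0]=\prod_{j=1}^nm_p(j).
\end{equation}

\subsection{The order}

\begin{proof}[Proof of Theorem \ref{thm_order}]
The first formula comes from (\ref{eq_basic}). For two lattices $A$ and $B$ in the same $\Q$-vector space, we write $[A:B]=[A:A\cap B]/[B:A\cap B]$. Let $\cE'$ be the lattice of $r\in\cE$ with $r^{(p)}\in M_p$ for all $p$. By Lemma \ref{lem_units}, $\cE'/U\simeq H(N)$. Thus
$$|\cA(N)|=[R:U]=|H(N)|\cdot[R:\cE'] .$$

Let $F^kV$ be the sum of the subspaces $\bigotimes_{p\in I}V_p^0\otimes\bigotimes_{p\notin I}V_p$, where $I$ runs over the sets of $k$ prime factors of $N$. Applying $\wt$ to the factors outside $I$ gives
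$$F^kV/F^{k+1}V=\bigoplus_{|I|=k}\ \bigotimes_{p\in I}V_p^0 .$$
In particular $F^1V=V^0$, and $F^2V$ is the kernel of the map $\pi:V^0\rightarrow\bigoplus_pV_p^0$ given by the marginals.

Split $\cE_p^0$ off $\cE_p$, and $\cD_p^0$ off $\cD_p$. By (\ref{eq_local_index}), the lattices induced by $\cE$ and by $24\cD$ on $F^kV/F^{k+1}V$ are respectively
$$\bigoplus_{|I|=k}\ \bigotimes_{p\in I}\cE_p^0\qquad\text{and}\qquad\bigoplus_{|I|=k}\ \frac{24}{\prod_{p\notin I}m_p(0)}\bigotimes_{p\in I}\cD_p^0 .$$
We have $R\cap F^2V=24\cD\cap F^2V$ and $\cE'\cap F^2V=\cE\cap F^2V$. Multiplying the indices for $k\geq2$, we find
$$[R\cap F^2V:\cE'\cap F^2V]=\prod_{c\in\Sigma(N)}\frac{m(c)}{24}.$$

The case $k=1$ gives
$$\pi(\cE')=\bigoplus_pM_p,\qquad\pi(R)=\bigoplus_p\big\{x\in M_p:\psi(N/p^{n_p})\,x\in24\cD_p\big\}.$$
By Lemma \ref{lem_units} in level $p^{n_p}$, the group $M_p\cap24\cD_p$ is the kernel of the surjection $M_p\rightarrow H(p^{n_p})$. Hence
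$$[\pi(\cE'):\pi(R)]=\prod_p\big|\psi(N/p^{n_p})\cdot H(p^{n_p})\big| .$$
The index $[R:\cE']$ is the quotient of the two indices just computed, and the theorem is proved.
\end{proof}

\begin{rem}
For $N=6,10,12,18$, the group $H(N)$ has order $72,12,144,72$. The formula then gives $|\cA(N)|=1$, as it must in genus zero. For $N=15$ and $N=35$ it gives $|\cA(N)|=2$, although $\num(m(N)/24)=1$. So Theorem \ref{thm_structure} (\ref{structure_A}) fails for $\ell=2$.
\end{rem}

\subsection{The odd part}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
Write $N=\ell^nN'$ with $\ell\nmid N'$ and $n\geq0$. We use the notation of \S\ref{sec_local} with $p=\ell$. When $n=0$, this means that $T=\cE_\ell=\cD_\ell=\Z$ and that $\lambda$ and $\alpha$ are the identity.

Let $B_d=\mu(K_d)\times t_d^{\Z}\subset L_{P_d}$ and $B=\prod_dB_d$. Put $\widehat\cE=\frac13\cE\cap\cD$. For $u\in\widehat\cE$, the product $\eta^{24u}$ transforms under $\Gamma_0(N)$ with weight $12\wt(u)$ and trivial character \cite[Theorem 1.64]{Ono}. Let $E_4$ be the Eisenstein series of weight $4$ and level one with constant term $1$. Then
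$$F_u=\eta^{24u}\prod_\delta E_4(\delta\tau)^{-3u_\delta}$$
belongs to $\Q(X)$. Its cube is $\prod_\delta j(\delta\tau)^{-3u_\delta}$. By Lemma \ref{lem_leading} (\ref{leading_j}), its leading term $[F_u]$ therefore lies in $B$. If $\wt(u)=0$, the product of Eisenstein series takes the value $\rho_d(24u)^{-1}$ at $P_d$.

\emph{From now on all groups are tensored with $\Z_\ell$ and written additively.} Send an element $(\kappa_dt_d^{a_d(r)})_d$ of $\widetilde R$ to one half of the element $(\kappa_d^2\rho_d(r)^{-2}t_d^{2a_d(r)})_d$ of $B$. By (\ref{eq_saturation}), this identifies $\widetilde R$ with the subgroup of $B$ lying over
$$R'=\tfrac1{24}R=\{u\in\cD^0:u^{(p)}\in\tfrac13\cE_p\text{ for all }p\mid N\}.$$
We have $U=24\widehat\cE^0$, and the leading term of $\eta^{24u}$ is sent to $[F_u]$. Hence
\begin{equation}\label{eq_odd}
\cT(N)\otimes\Z_\ell=\{b\in B:\text{the divisor of $b$ lies in }R'\}\big/\{[F_u]:u\in\widehat\cE^0\}.
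\end{equation}
The next two lemmas describe $B$ and the map $u\mapsto[F_u]$.

\begin{lem}\label{lem_model}
Let $d=\ell^id_0$ with $d_0\mid N'$. Let $\delta_0$ be the divisor $\delta_{d_0}$ formed in level $N'$, and let $q_\delta\in B_d$ be the leading term of $j(\delta\tau)^{-1}$. There is an isomorphism $T_i\rightarrow B_d$ which preserves orders and which, for all $j$, sends the $i$th component of $\lambda(e_j)$ to $q_{\ell^j\delta_0}$.
\end{lem}
\begin{proof}
Lemma \ref{lem_leading} (\ref{leading_j}) gives $q_{\ell\delta}=\ell q_\delta$ if $v_\ell(\delta)<i$, and $q_\delta=\ell q_{\ell\delta}$ if $i\leq v_\ell(\delta)<n$. So $x_i\mapsto q_{\delta_0}$ and $y_i\mapsto q_{\ell^n\delta_0}$ define a homomorphism with the stated effect on $\lambda(e_j)$. One of these two images is $t_d$, and orders are preserved.

It remains to compare the torsion subgroups, which are both cyclic of order $\ell^{\min(i,n-i)}$. Consider the root of unity in Lemma \ref{lem_leading} (\ref{leading_j}). Its $\ell$-part is trivial for $\delta=\delta_0$, and has order $\ell^{n-i}$ for $\delta=\ell^n\delta_0$. If $2i\geq n$, the image of $y_i-\ell^{2i-n}x_i$ thus has order $\ell^{n-i}$. If $2i\leq n$, the image of $x_i-\ell^{n-2i}y_i$ has order $\ell^i$.
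\end{proof}

Since $\cD(N')$ has basis the cusps $P_{d_0}$ of $X_0(N')$, Lemma \ref{lem_model} identifies $B$ with $T\otimes\cD(N')$.

By Lemma \ref{lem_at}, we have $\widehat\cE(\ell^n)=\cE_\ell$ unless $\ell=3$ and $n\geq2$. In that case $\widehat\cE(\ell^n)$ has basis $e_0$, $e_n$ and the $e_j/3$ for $0<j<n$. We extend $\lambda$ to it by
\begin{equation}\label{eq_cube}
\lambda(e_j/3)=\sum_{i>j}3^{j-1}x_i+\beta_j'+\sum_{i<j}3^{n-j-1}y_i,\qquad\beta_j'=\tfrac12\big(3^{j-1}x_j+3^{n-j-1}y_j\big).
\end{equation}
The relations in the groups $T_i$ then give
\begin{equation}\label{eq_cube_alpha}
\lambda(b_j/3)=\sum_{i<j}3^{j-1}x_i+\beta_j'+\sum_{i>j}3^{n-j-1}y_i=\alpha(\beta_j').
\end{equation}

\begin{lem}\label{lem_cube}
For all $u\in\widehat\cE$ we have $[F_u]=(\lambda\otimes1)(u)$.
\end{lem}
\begin{proof}
The bases of Lemmas \ref{lem_away} and \ref{lem_at} show that
$$\widehat\cE=\cE_\ell\otimes\widehat\cE(N')+\widehat\cE(\ell^n)\otimes\cE(N')\subset\widehat\cE(\ell^n)\otimes\cD(N').$$
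So there are two kinds of generators to consider.

First let $u=e_j\otimes u'$ with $u'\in\widehat\cE(N')$. Then $F_u$ is the pullback of $F_{u'}$ by the map $X_0(N)\rightarrow X_0(N')$ given by $\tau\mapsto\ell^j\tau$. This map is defined over $\Q$ and sends $P_{\ell^id_0}$ to $P_{d_0}$. The residue field of $P_{d_0}$ has no root of unity of order $\ell$. So the leading term of $F_{u'}$ at $P_{d_0}$ is the class of $j(\delta_0\tau)^{-1}$ multiplied by the $d_0$th coordinate of $u'$. The formula follows from Lemma \ref{lem_model}.

Now let $\ell=3$ and $u=(e_j/3)\otimes[\delta]$, with $0<j<n$ and $\delta\mid N'$. Then $F_u(\tau)=F(3^{j-1}\delta\tau)$, where
$$F(\tau)=\eta(3\tau)^8/E_4(3\tau).$$
The function $F$ lives on $X_0(9)$ and has a simple zero at each cusp. Its leading terms at the rational cusps $P_9$ and $P_1$ are therefore $q_1$ and $q_9$. At $P_3$, Lemma \ref{lem_model} shows that there are exactly three leading terms with a simple zero, namely $q_1$, $q_9$ and $\frac12(q_1+q_9)$. The Fricke involution fixes $F$ and the closed point $P_3$, and it exchanges $q_1$ and $q_9$. So the leading term of $F$ at $P_3$ is $\frac12(q_1+q_9)$.

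The map $X_0(N)\rightarrow X_0(9)$ given by $\tau\mapsto3^{j-1}\delta\tau$ sends $P_{3^id_0}$ to $P_9$, $P_3$ or $P_1$, according as $i>j$, $i=j$ or $i<j$. It pulls $q_1$ and $q_9$ back to $q_{3^{j-1}\delta}$ and $q_{3^{j+1}\delta}$, which are known from the first case. The result agrees with (\ref{eq_cube}).
\end{proof}

For $c\mid N'$, let $w_c$ be the tensor product over $p\mid N'$ of the vectors $w_{v_p(c)}$ of Lemma \ref{lem_away} (\ref{away_ii}). Put
$$m'(c)=\prod_{p\mid N'}m_p(v_p(c)),\qquad k(c)=v_\ell(m'(c)/3)\geq-1 .$$
Write the elements of $B$ as $\sum_cb_c\otimes w_c/m'(c)$ with $b_c\in T$. Both groups in (\ref{eq_odd}) then split as direct sums over $c$. By Lemma \ref{lem_cube}, the denominator is defined by
$$b_c\in\lambda(\cD_\ell\cap\ell^{k(c)}\cE_\ell)\ \text{ for all }c,\qquad\wt(\overline{b}_1)=0 .$$
The numerator is defined by $\wt(\overline b_1)=0$ and by the following conditions.
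\begin{itemize}
\item The marginal at $\ell$ imposes $\overline b_1\in\ell^{k(1)}\cE_\ell$.
\item The marginals at the primes $p\mid N'$ impose $\wt(\overline b_c)\in\ell^{k(c)}\Z_\ell$ for each prime power $c>1$.
\end{itemize}
Fix $c$, and put $k=k(c)$ and $Q_c=T/\lambda(\cD_\ell\cap\ell^k\cE_\ell)$. We obtain $\cT(N)\otimes\Z_\ell=\bigoplus_{c\mid N'}\cT_c$, where
$$\cT_c\simeq\begin{cases}
T_{\tors}&\text{if }c=1,\\
\ker\big(\wt:Q_c\rightarrow\Q_\ell/\ell^k\Z_\ell\big)&\text{if $c>1$ is a prime power},\\
Q_c&\text{if }c\in\Sigma(N').
\end{cases}$$
In the same way $\cG(N)\otimes\Z_\ell=\bigoplus_{c\mid N'}\cG_c$. Here $\cG_c$ is the sum of $T_{\tors}$ and of the cyclic factors indexed by the divisors $\ell^jc\in\Sigma(N)$. Clearly $\cT_1\simeq\cG_1$, so we assume $c>1$.

\emph{The case $n\leq1$.} Here $T=\cE_\ell$ and $Q_c=(\Z/\ell^{\max(k,0)}\Z)^{n+1}$. Taking the kernel of $\wt$ removes one factor. Hence $\cT_c\simeq\cG_c$.

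\emph{The case $n\geq2$ and $k\geq0$.} By Lemma \ref{lem_at}, $\alpha^{-1}$ induces an isomorphism
$$Q_c\simeq(\Z/\ell^k\Z)^2\oplus\bigoplus_{j=1}^{n-1}T_j/\langle\ell^k\beta_j\rangle,\qquad T_j/\langle\ell^k\beta_j\rangle\simeq\Z/\ell^{k+\max(j,n-j)}\Z\oplus(T_j)_{\tors}.$$
The summand generated by $y_1$ has order $\ell^{k+n-1}$, and it corresponds to $m_\ell(0)$. The map $\wt$ sends it isomorphically onto the whole image $\ell^{1-n}\Z_\ell/\ell^k\Z_\ell$. So the kernel of $\wt$ is isomorphic to the sum of the other summands. Again $\cT_c\simeq\cG_c$.

Replacing $T$ by $T/T_{\tors}$ in these computations gives the group $\cA(N)\otimes\Z_\ell$. The second computation then also applies when $k=-1$, with the first two summands equal to zero. This proves (\ref{structure_A}).

\emph{The case $n\geq2$ and $k=-1$.} Here $\ell=3$ and $3\nmid m'(c)$. The latter condition holds for exactly one $c$, the product of the primes $p\equiv2\pmod3$ dividing $N$. By (\ref{eq_cube_alpha}),
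$$Q_c\simeq\bigoplus_{j=1}^{n-1}T_j/\langle\beta_j'\rangle .$$
Suppose $j\leq n-j$; the other case is symmetric. The group $T_j$ is generated by $y_j$ and $x_j'=x_j+3^{n-2j}y_j$, with the relation $3^jx_j'=2\cdot3^{n-j}y_j$. Moreover $2\beta_j'=3^{j-1}x_j'$. Hence
$$T_j/\langle\beta_j'\rangle=(\Z/3^{n-j}\Z)\,y_j\oplus(\Z/3^{j-1}\Z)\,x_j' .$$

Assume first that $c\in\Sigma(N')$. Where $Q_c$ has exponents $(n-j,j-1)$, the group $\cG_c$ has exponents $(n-j-1,j)$. These agree for $j=n/2$, and each value $1\leq j\leq h'$ occurs twice. After cancelling common terms, we see that the exponents of $Q_c$ are those of $\cG_c$ with $(h,h,h',h')$ replaced by $(n-1,n-1)$.

Assume now that $c$ is prime. The image of $\wt$ is the cyclic group $3^{1-n}\Z_3/3^{-1}\Z_3$. In it, $y_j$ has image of order $3^{n-j-1}$ and $x_j'$ has image of order $3^{j-1}$. We change generators by subtracting a suitable multiple of $3^{j-1}y_1$ from $y_j$, and a suitable multiple of $3^{h-j}x_h'$ from $x_j'$. We do the same for the indices $j>n/2$, and we leave $y_1$ and $x_h'$ unchanged. This preserves the orders of the generators, and makes $\wt$ vanish on all summands except
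$$(\Z/3^{n-1}\Z)\,y_1\oplus(\Z/3^{h-1}\Z)\,x_h' .$$
On this subgroup the kernel of $\wt$ has order $3^h$. It meets the second summand trivially, so it is cyclic. Thus $\cT_c$ is obtained from $Q_c$ by replacing the exponents $(n-1,h-1)$ by $h$. On the other side, $\cG_c$ now lacks the exponent $n-2$ coming from $m_3(0)$. Altogether, the exponents of $\cT_c$ are those of $\cG_c$ with $(h,h-1,h',h')$ replaced by $(n-1,n-2)$.

For $n=2$ neither replacement changes the group. For $n\geq3$ both of them decrease the number of cyclic factors. This proves (\ref{structure_split}) and (\ref{structure_nonsplit}).
\end{proof}

\section{The modular curve $X_1(p)$}\label{sec_X1}

We return to the setting of \S\ref{intro_X1}. The $(p-1)/2$ cusps of $X_1(p)$ above the cusp $\infty$ of $X_0(p)$ are rational, and $j(\tau)^{-1}$ is a uniformizer at each of them. The other cusps form a single closed point, with residue field $K^+$ and uniformizer $j(p\tau)^{-1}$.

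Let $B_2(x)=x^2-x+\frac16$ for $0\leq x<1$, extended periodically. For $a$ prime to $p$, consider the Siegel function
$$g_a(\tau)=\ee\big(\tfrac p2B_2(\tfrac ap)\tau\big)\prod_{\substack{k\geq1\\k\equiv\pm a\ (\mathrm{mod}\ p)}}(1-\ee(k\tau)).$$
For $r=\sum_{a=1}^{(p-1)/2} r_a\sigma_a\in\Q[G]$, write $g^r=\prod_ag_a^{r_a}$ and $\deg r=\sum_ar_a$. We use two known facts.
\begin{itemize}
\item Up to constants, the modular units of $X_1(p)$ over $\Q$ are the $g^r$ with $r$ in the lattice
$$U_1=\Big\{r\in\Z[G]:\deg r\in12\Z,\ \ \sum_aa^2r_a\equiv0\pmod p\Big\}$$
(see \cite[Theorem 1.2]{Streng}).
\item At the rational cusp $b/p$, the function $g_a$ has order $\frac p2B_2(ab/p)$, and its leading coefficient is a root of unity. At the cusp $0$ it has order $\frac1{12}$, and its leading coefficient is $1-\zeta^a$ times a root of unity. This follows from the transformation laws in \cite[Chapter 2, \S1]{KL}.
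\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm_X1}]
Proof of (\ref{X1_sequence}). There are $(p+1)/2$ closed cusps, and their residue fields are real. So the torus has rational torsion $(\Z/2\Z)^{(p-1)/2}$.

The order of $g^r$ at $b/p$ is $\frac p{12}\deg r$ minus the coefficient of $\sigma_b^{-1}$ in $\theta r/p$. We apply Lemma \ref{lem_reduction} as in the derivation of (\ref{eq_saturation}). The image of $J_1(p)^{\#}(\Q)_{\tors}$ in $J_1(p)(\Q)$ is then $R_1/U_1$, where
$$R_1=\Big\{r\in\Q[G]:\ \deg r\in12\Z,\quad\theta r\in p\Z[G],\quad\prod_a|1-\zeta^a|^{r_a}\in K^+\Big\}.$$
For $r\in\Z[G]$, the coefficient of $\sigma_b^{-1}$ in $\theta r$ is congruent to $-\frac{b^2}{2}\sum_aa^2r_a$ modulo $p$. Hence $U_1=R_1\cap\Z[G]$. The element $16\sigma_1-4\sigma_2$ of $U_1$ has degree $12$. So every class of $R_1/U_1$ has a representative of degree zero.

Let $I\subset\Z[G]$ be the augmentation ideal. The map $r\mapsto\prod_a|1-\zeta^a|^{r_a}$ is a $G$-isomorphism from $I$ onto $\mathcal{C}/\{\pm1\}$ \cite[Lemma 8.1 and Theorem 8.2]{Washington}. An element of $K^+$ with a positive power in $\mathcal{C}$ is a unit, and $\mathcal{C}$ has finite index in $\mathcal{U}$. So the same map identifies $\mathcal{U}/\{\pm1\}$ with the set of $r\in I\otimes\Q$ for which the product lies in $K^+$. If $r$ corresponds to $\pm\epsilon$, the condition $\theta r\in p\Z[G]$ means that $\epsilon^\theta\in\mathcal{C}^p$. Thus $R_1/U_1$ embeds in $\mathcal{U}/\mathcal{C}$, with the stated image.

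This image is killed by $\theta$. Conversely, if $\epsilon^\theta\in\mathcal{C}$, then the class of $\epsilon^p$ lies in the image. This gives the description away from $p$.

Proof of (\ref{X1_three}). Let $\chi$ be the quadratic character modulo $p$. Let $h_\chi$ be the class number of $\Q(\sqrt p)$ and $\epsilon_0>1$ its fundamental unit. Dirichlet's class number formula reads
$$\epsilon_0^{-h_\chi}=\prod_{a=1}^{(p-1)/2}|1-\zeta^a|^{\chi(a)} .$$
So the unit $\epsilon_0^{-h_\chi/3}$ corresponds to $\frac13\sum_a\chi(a)\sigma_a$, and its class in $\mathcal{U}/\mathcal{C}$ has order $3$. On this class $\theta$ acts as multiplication by the integer $\chi(\theta)=-pB_{2,\chi}/4$, where $B_{2,\chi}$ is the generalized Bernoulli number. By (\ref{X1_sequence}), it suffices to show that $B_{2,\chi}\in3\Z_3$.

The $3$-adic $L$-function of $\chi$ satisfies
$$L_3(-1,\chi)=-(1-3\chi(3))\frac{B_{2,\chi}}{2},\qquad L_3(1,\chi)=\Big(1-\frac{\chi(3)}{3}\Big)\frac{2h_\chi\log_3\epsilon_0}{\sqrt p},$$
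and these two values are congruent modulo $3$ \cite[Theorem 5.11, Corollary 5.13 and Theorem 5.24]{Washington}. As $3$ is unramified in $\Q(\sqrt p)$, the $3$-adic logarithm $\log_3\epsilon_0$ is divisible by $3$. Since $3\mid h_\chi$, the value $L_3(1,\chi)$ is divisible by $3$, and so is $B_{2,\chi}$.
\end{proof}

\end{document}
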